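\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that random hypergraph cokernels are torsion-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman proved that the signed incidence matrix of the random $k$-uniform hypergraph $\mathcal{H}_k(n,p)$ asymptotically almost surely has torsion-free cokernel when $p = \omega(1/n^{k-1})$. We prove this with a single union bound. The argument uses real vectors in place of vectors modulo primes, and it treats all support sizes together.
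\end{abstract}

\section{Introduction}

The \emph{signed incidence matrix} $M(\mathcal{H})$ of a $k$-uniform hypergraph $\mathcal{H}$ on $[n]$ has a row for each vertex and a column for each hyperedge. The column of $\{v_1 < \cdots < v_k\}$ has the entry $(-1)^{i+1}$ in row $v_i$ and zeros elsewhere. We are interested in the abelian group $\coker(M(\mathcal{H}))$, the quotient of $\Z^n$ by the integer span of the columns, when $\mathcal{H} \sim \mathcal{H}_k(n,p)$. This means that each $k$-subset of $[n]$ is a hyperedge independently with probability $p$.

Newman \cite{Newman} studied this group as an analogue of the homology of the random simplicial complexes of Linial, Meshulam, and Wallach \cite{LM, MW}. In experiments on those complexes, large torsion appears briefly near the phase transition \cite{KLNP}, and \L uczak and Peled \cite{LP} conjectured that there is none away from it. The main theorem of \cite{Newman} is that $\coker(M(\mathcal{H}))$ is asymptotically almost surely torsion-free for $p = \omega(1/n^{k-1})$.

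The proof in \cite{Newman} builds on work on the vanishing of integer homology \cite{HKP, LP, NP} and studies the kernel of $M(\mathcal{H})^T$ modulo each prime. Vectors of small support are handled by a first moment argument. For vectors of large support the hyperedges are exposed one at a time, which gives a Chernoff bound that is transferred to $\mathcal{H}_k(n,p)$ by coupling. This bound is then summed over exponentially many primes, using an estimate for the order of the torsion subgroup. The large vectors are further divided into balanced and unbalanced ones, and even $k$ needs an additional argument.

We replace these steps by one first moment computation, which gives the theorem in the following explicit form.

\begin{theorem}\label{maintheorem}
Let $n > k \geq 3$ and $\gamma = 1/((k+1)k^k)$. If $\mathcal{H} \sim \mathcal{H}_k(n,p)$ with $p = f/n^{k-1}$, then
\begin{equation}\label{mainbound}
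\Pr\big(\coker(M(\mathcal{H})) \text{ has torsion}\big) \leq \sum_{t=1}^{n} \left(2e^2 k f e^{-\gamma f}\right)^t.
\end{equation}
In particular, for fixed $k \geq 3$ and $p = \omega(1/n^{k-1})$, the group $\coker(M(\mathcal{H}))$ is asymptotically almost surely torsion-free.
\end{theorem}

The bound also tends to zero when $f \to 0$. So it covers the range $p = o(1/n^{k-1})$ as well, which is deduced in \cite{Newman} from Molloy's theorem on cores \cite{Molloy}.

Several of our ingredients have earlier sources. Taking a union bound over cocycles of minimal support, with the help of a coisoperimetric inequality, is the cocycle counting method of \cite{LM, MW}. Newman \cite[Section 3]{Newman} observed that a minimal set of vertices carrying torsion has linearly independent columns in $M(\mathcal{H})^T$ and meets no hyperedge exactly once, and he used this for small sets. We use the same two properties, obtaining the first by the usual passage to a basic solution in linear programming. What we add is that, over the reals, a minimal vector can be recovered from a square subsystem and a list of bounded integers. This makes the first moment work for supports of every size, with no primes. We also give a short proof of a coisoperimetric inequality that is strong enough at every size.

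\section{Outline of the proof of Theorem \ref{maintheorem}}

For $x \in \R^n$ and a $k$-set $\sigma = \{v_1 < \cdots < v_k\} \subseteq [n]$, write
\[
x(\sigma) = x_{v_1} - x_{v_2} + \cdots + (-1)^{k+1} x_{v_k},
\qquad
B(x) = \left\{\sigma \in \binom{[n]}{k} : x(\sigma) \notin \Z \right\}.
\]
Thus the coordinates of $M(\mathcal{H})^T x$ are the numbers $x(\sigma)$ for $\sigma \in \mathcal{H}$. The union bound runs over the following objects, which are defined without reference to $\mathcal{H}$.

\begin{definition}\label{certificate}
A \emph{certificate of size $t \geq 1$} is a pair $(x, F)$, where $x \in [0,1)^n$ has support $S$ of size $t$ and $F$ is a family of $t$ distinct $k$-subsets of $[n]$, such that
\begin{enumerate}
\item[(i)] $x(\sigma) \in \Z$ for every $\sigma \in F$;
\item[(ii)] the columns of $M(F)^T$ indexed by $S$ form a nonsingular $t \times t$ matrix;
\item[(iii)] if $k$ is even, then for every $c \in \R$ at least $t$ coordinates of $x$ differ from $c$.
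\end{enumerate}
The certificate \emph{occurs} in $\mathcal{H}$ if $F \subseteq \mathcal{H}$ and $B(x) \cap \mathcal{H} = \emptyset$.
\end{definition}

We need three deterministic lemmas.

\begin{lemma}\label{Existence}
If $\coker(M(\mathcal{H}))$ has torsion, then some certificate occurs in $\mathcal{H}$.
\end{lemma}

\begin{lemma}\label{Counting}
There are at most $(2e^2 k n^{k-1})^t$ certificates of size $t$.
\end{lemma}

\begin{lemma}\label{Coisoperimetry}
Every certificate $(x,F)$ of size $t$ has $|B(x)| \geq \gamma t n^{k-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $(x,F)$ be a certificate of size $t$. The families $F$ and $B(x)$ are disjoint by (i). By Lemma \ref{Coisoperimetry}, the certificate therefore occurs with probability
\[
p^t (1-p)^{|B(x)|} \leq \left(p e^{-\gamma f}\right)^t.
\]
Lemmas \ref{Existence} and \ref{Counting} and a union bound give \eqref{mainbound}. If $f \to \infty$, then $2e^2 k f e^{-\gamma f} \to 0$, so the geometric series tends to zero.
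\end{proof}

\section{Vectors with minimal support}

In this section we find the certificates and count them.

\begin{proof}[Proof of Lemma \ref{Existence}]
Let $m$ be the number of hyperedges and put $A = M(\mathcal{H})^T$. A matrix and its transpose have the same nonzero invariant factors, so $\Z^m / A\Z^n$ has torsion. Call $x \in \R^n$ a \emph{witness} if
\[
Ax \in \Z^m \setminus A\Z^n.
\]
Witnesses exist: a nonzero torsion class is represented by some $w \in \Z^m \setminus A\Z^n$ with $rw = Ay$ for an integer $r \geq 2$ and some $y \in \Z^n$, and then $y/r$ is a witness. Adding to a witness an integer vector, or a real vector in $\ker A$, gives another witness.

Choose a witness $x$ whose support $S$ has the least possible size $t$. Then $t \geq 1$, as $0$ is not a witness. Taking fractional parts does not enlarge the support, so we may assume $x \in [0,1)^n$. Since $Ax$ is integral, $B(x) \cap \mathcal{H} = \emptyset$.

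The columns of $A$ indexed by $S$ are linearly independent. Otherwise some nonzero $z \in \ker A$ is supported in $S$, and subtracting a suitable real multiple of $z$ from $x$ gives a witness with smaller support. Hence we can choose $t$ rows, that is, a family $F \subseteq \mathcal{H}$, for which (ii) holds. Condition (i) holds because $F \subseteq \mathcal{H}$. Finally, if $k$ is even, then the all-ones vector $\one$ lies in $\ker A$. Each $x - c\one$ is then a witness and has at least $t$ nonzero coordinates, which is (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Counting}]
There are $\binom{n}{t}$ choices for the support $S$. Every $\sigma \in F$ meets $S$, by (ii). It cannot meet $S$ in a single vertex $v$, since then $x(\sigma) = \pm x_v \notin \Z$. So the members of $F$ are among the at most $t^2 n^{k-2}$ sets that have two or more vertices in $S$. Given $S$ and $F$, condition (ii) shows that $x$ is determined by the $t$ numbers $x(\sigma)$, $\sigma \in F$, and these are integers of absolute value less than $k$. Using $\binom{a}{t} \leq (ea/t)^t$, the number of certificates is at most
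\[
\binom{n}{t} \binom{t^2 n^{k-2}}{t} (2k)^t
\leq \left( \frac{en}{t} \cdot e t n^{k-2} \cdot 2k \right)^t
= \left(2e^2 k n^{k-1}\right)^t. \qedhere
\]
\end{proof}

\section{A coisoperimetric inequality}

To bound $|B(x)|$ from below, we look for members of $B(x)$ inside a random set of $k+1$ vertices.

\begin{proof}[Proof of Lemma \ref{Coisoperimetry}]
Suppose that $U = \{u_1 < \cdots < u_{k+1}\}$ contains no member of $B(x)$. For $1 \leq i \leq k$, the increasing lists of $U \setminus \{u_{i+1}\}$ and $U \setminus \{u_i\}$ differ only in position $i$, so
\begin{equation}\label{swap}
x_{u_i} - x_{u_{i+1}} = \pm \Big( x(U \setminus \{u_{i+1}\}) - x(U \setminus \{u_i\}) \Big) \in \Z.
\end{equation}
As $x \in [0,1)^n$, it follows that $x$ is constant on $U$. If $k$ is odd, the constant equals the integer $x(U \setminus \{u_1\})$, so it is $0$.

Now form $U$ by drawing $k+1$ vertices uniformly at random without replacement. For odd $k$, the first vertex drawn lies in the support of $x$ with probability $t/n$. For even $k$, condition (iii) shows that $x$ differs on the first two vertices drawn with probability at least $t/n$. In both cases, then, $U$ contains a member of $B(x)$ with probability at least $t/n$. This probability is at most the expected number of members of $B(x)$ in $U$, which is $(k+1)|B(x)|/\binom{n}{k}$. Since $\binom{n}{k} \geq (n/k)^k$, we obtain
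\[
|B(x)| \geq \frac{t}{(k+1)n} \binom{n}{k} \geq \gamma t n^{k-1}. \qedhere
\]
\end{proof}

\section{Concluding remarks}

At the end of \cite{Newman}, Newman raises the question of other sign patterns. When all the signs are positive, he expects no torsion beyond $\Z/k\Z$ for $p = \omega(1/n^{k-1})$. Our argument confirms this. Replace the signs $(-1)^{i+1}$ in the definitions of $M(\mathcal{H})$ and $x(\sigma)$ by any fixed $\varepsilon_1, \ldots, \varepsilon_k \in \{1,-1\}$, and let $s = \varepsilon_1 + \cdots + \varepsilon_k$. If $s = 0$, then the proof of Theorem \ref{maintheorem} applies unchanged. Otherwise we have the following.

\begin{proposition}
If $s \neq 0$ and $p = \omega(1/n^{k-1})$, then asymptotically almost surely the torsion subgroup of $\coker(M(\mathcal{H}))$ is cyclic of order dividing $|s|$.
\end{proposition}

\begin{proof}
We have $A\one = s\one$. Now call $x$ a witness if $Ax \in \Z^m \setminus (A\Z^n + \Z\one)$. If there is no witness, then every torsion element of $\Z^m/A\Z^n$ is a multiple of the class of $\one$, whose order divides $|s|$. So it suffices to show that a witness exists with probability $o(1)$.

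Replace (iii) by the condition that at least $t$ coordinates of $x$ differ from $c$ whenever $sc \in \Z$. Subtracting $c\one$ for such $c$ preserves witnesses, so the proof of Lemma \ref{Existence} turns a witness into a certificate that occurs in $\mathcal{H}$. Lemma \ref{Counting} is unaffected. In Lemma \ref{Coisoperimetry}, equation \eqref{swap} still holds, so if $U$ contains no member of $B(x)$, then $x$ takes a constant value $c$ on $U$, and $sc \in \Z$. Condition on the first vertex drawn, and let $c$ be its value. If $sc \notin \Z$, then $U$ certainly contains a member of $B(x)$. If $sc \in \Z$, then the second vertex has a different value with probability at least $t/n$. Thus Lemma \ref{Coisoperimetry} holds too, and the right side of \eqref{mainbound} bounds the probability that a witness exists.
\end{proof}

\end{document}
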